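\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}

\title{A note on alternating measures and the de la Garza phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The de la Garza phenomenon allows the search for an optimal design to be
confined to designs with few support points. Dette and Melas
[\textit{Ann. Statist.} \textbf{39} (2011) 1266--1281] established it for
models whose information matrix is built from a Chebyshev system, relying on
the theory of moment spaces and their principal representations. This note
gives a short proof of their full theorem which needs none of that theory. It
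uses the expansion of one determinant, an elimination step from linear algebra
and the existence of a maximum on a compact set. The same argument yields the
extension of the theorem due to Yang and Stufken.
\end{abstract}

\section{Introduction}\label{sec1}

An optimal design for a nonlinear regression model is much easier to find once
the number of its support points is known to be small. The prototype of such a
bound is due to \citet{garza1954}: in polynomial regression with $p$
coefficients, nothing is lost by observing at only $p$ different points.
\citet{khuri2006} named this property the de la Garza phenomenon. It was
established for many nonlinear models by \citet{ys2009} and \citet{yang2010},
under conditions on the derivatives of the entries of the information matrix.
\citet{dm2011} showed in their Theorem 3.1 that it is enough for these entries
to generate two nested Chebyshev systems, with no smoothness assumed.

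The proof of Dette and Melas fixes all entries of the information matrix but
one and maximizes the remaining entry. The difficulty is to determine the
support of the maximizer, and for this they quote the theory of boundary points
and principal representations from Chapter II of \citet{ks1966}. Later
treatments have the same foundation. The extension by \citet{ys2012} invokes the
theorem of Dette and Melas, and the shorter derivation of that extension by
\citet{ds2013} returns to \citet{ks1966}. The account of the underlying extremal
problem by \citet{pinelis2011} quotes the corresponding results of
\citet{kn1977}.

Quadratic regression on $[0,1]$ suggests a more direct route. Here the
information matrix consists of the moments of orders $0,\dots,4$ of the design.
Suppose that a design $\xi$ has positive mass at $1/4$ and $3/4$, write
$\delta_x$ for the unit mass at $x$, and consider the fourth difference
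\[
\nu=\delta_0-4\delta_{1/4}+6\delta_{1/2}-4\delta_{3/4}+\delta_1 .
\]
For small $t>0$ the measure $\xi+t\nu$ is again a design. Its moments of orders
$0,\dots,3$ are those of $\xi$, and its fourth moment is larger by $3t/32$. With
a divided difference in place of $\nu$, the same can be done for any two
interior support points. Hence a design which maximizes the fourth moment, the
lower moments being fixed, has at most one interior support point.

The aim of this note is to show that such perturbations prove the whole theorem,
including its assertions about uniqueness and about the end points of the design
space. No result on Chebyshev systems is used beyond their definition. The
ingredients are classical, and their origins are given in Remark~\ref{rem}. What
is offered here is the way they are combined, which makes the geometry of moment
spaces unnecessary.

Section~\ref{sec2} fixes the notation, and Section~\ref{sec3} contains the
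theorem and its proof. In Section~\ref{sec4} the argument is applied to the
setting of \citet{ys2012}, where a whole block of the information matrix is
increased.

\section{Locally optimal designs}\label{sec2}

Let independent observations with a common variance have mean $\eta(x,\theta)$,
where $\theta\in\mathbb{R}^p$ is unknown and $x$ is chosen from a compact
interval $[A,B]$, $A<B$. A design $\xi$ is a finitely supported probability
measure on $[A,B]$, and its information matrix is
\[
M(\xi,\theta)=\int_A^B\Bigl(\frac{\partial}{\partial\theta}\eta(x,\theta)\Bigr)
\Bigl(\frac{\partial}{\partial\theta}\eta(x,\theta)\Bigr)^T d\xi(x).
\]
In the local approach of \citet{chernoff1953}, $\theta$ is held at a guessed
value. The usual optimality criteria are monotone in the Loewner ordering, in
which $M_1\ge M_2$ means that $M_1-M_2$ is nonnegative definite [see
\citet{puk2006}]. A design $\xi$ may therefore be replaced by any design $\xi^*$
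with $M(\xi^*,\theta)\ge M(\xi,\theta)$.

As in \citet{yang2010} and \citet{dm2011}, we start from a factorization
\begin{equation}\label{rep}
M(\xi,\theta)=P(\theta)C(\xi,\theta)P^T(\theta),\qquad
C(\xi,\theta)=\Bigl(\int_A^B\Psi_{ij}(x)\,d\xi(x)\Bigr)_{i,j=1}^p ,
\end{equation}
in which the nonsingular matrix $P(\theta)$ and the functions $\Psi_{ij}$ may
depend on $\theta$ but not on $\xi$. Comparing two designs through $M$ is then
the same as comparing them through $C$.

\section{Alternating measures and the complete class theorem}\label{sec3}

Continuous functions $u_0,\dots,u_n$ on $[A,B]$ form a Chebyshev system if
\begin{equation}\label{cheb}
\det\bigl(u_i(x_j)\bigr)_{i,j=0}^n>0
\qquad\text{whenever } A\le x_0<\dots<x_n\le B .
\end{equation}
Put $\Psi_0=1$, and let $\Psi_1,\dots,\Psi_k$, $k\ge1$, be the distinct
nonconstant functions among the $\Psi_{ij}$. The last of them is required to
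occur just once, on the diagonal:
\begin{equation}\label{diag}
\Psi_k=\Psi_{ll}\ \text{ for some } l,\qquad
\Psi_{ij}\ne\Psi_k\ \text{ for } (i,j)\ne(l,l).
\end{equation}
We consider the two hypotheses
\begin{align}
&\{\Psi_0,\dots,\Psi_{k-1}\}\text{ and }\{\Psi_0,\dots,\Psi_{k-1},\Psi_k\}
\text{ are Chebyshev systems},\label{plus}\\
&\{\Psi_0,\dots,\Psi_{k-1}\}\text{ and }\{\Psi_0,\dots,\Psi_{k-1},-\Psi_k\}
\text{ are Chebyshev systems}.\label{minus}
\end{align}
For a finitely supported signed measure $\mu$ on $[A,B]$, let $\mu(x)$ be its
weight at $x$ and let $d_i(\mu)=\sum_x\Psi_i(x)\mu(x)$. We write $\mu\sim\mu'$
if $d_i(\mu)=d_i(\mu')$ for $i=0,\dots,k-1$. The index $I(\xi)$ of a design
counts each support point in $(A,B)$ as $1$ and each support point in $\{A,B\}$
as $1/2$.

The following is Theorem 3.1 of \citet{dm2011}, where $\xi^*$ is called $\xi^+$
under \eqref{plus} and $\xi^-$ under \eqref{minus}. In the four cases we give
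the exact size of the support, which equals the upper bound stated there.

\begin{thm}\label{main}
Assume \eqref{diag} and one of \eqref{plus}, \eqref{minus}. For every design
$\xi$ there is a design $\xi^*\sim\xi$ which has at most $(k+2)/2$ support
points and satisfies $M(\xi^*,\theta)\ge M(\xi,\theta)$. If $I(\xi)<k/2$, then
$\xi$ is the only design $\zeta$ with $\zeta\sim\xi$, and so $\xi^*=\xi$. If
$I(\xi)\ge k/2$, then $\xi^*$ can be chosen with support consisting of
\begin{itemize}
\item[\textup{(1a)}] $B$ and $(k-1)/2$ interior points, if \eqref{plus} holds
and $k$ is odd;
\item[\textup{(1b)}] $A$, $B$ and $k/2-1$ interior points, if \eqref{plus} holds
and $k$ is even;
\item[\textup{(2a)}] $A$ and $(k-1)/2$ interior points, if \eqref{minus} holds
and $k$ is odd;
\item[\textup{(2b)}] $k/2$ interior points, if \eqref{minus} holds and $k$ is
even.
\end{itemize}
\end{thm}

\begin{proof}
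Let $s=1$ under \eqref{plus} and $s=-1$ under \eqref{minus}. The
\emph{alternating measure} on points $x_0<\dots<x_k$ of $[A,B]$ is
\[
\nu=\sum_{j=0}^k(-1)^{k-j}\Delta_j\,\delta_{x_j},
\]
where $\Delta_j>0$ is the determinant \eqref{cheb} of $\Psi_0,\dots,\Psi_{k-1}$
at the $k$ points other than $x_j$. By expansion along the last row, $d_i(\nu)$
is the determinant of $\Psi_0,\dots,\Psi_{k-1},\Psi_i$ at $x_0,\dots,x_k$. Hence
\begin{equation}\label{alt}
\nu\sim0\qquad\text{and}\qquad s\,d_k(\nu)>0 .
\end{equation}
Say that a design $\xi$ can be \emph{raised} if $\xi+t\nu$ is a design for some
alternating measure $\nu$ and some $t>0$, and that it can be \emph{lowered} if
the same holds with $t<0$.

\smallskip
\emph{Step 1: A design $\xi$ can be raised or lowered if and only if
$I(\xi)\ge k/2$.}
Since $\nu$ has total mass $d_0(\nu)=0$, only the signs of the weights matter.
Thus $\nu$ can be used to raise $\xi$ exactly when $x_{k-1},x_{k-3},\dots$ lie
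in $\supp\xi$, and to lower $\xi$ exactly when $x_k,x_{k-2},\dots$ lie in
$\supp\xi$. The other points $x_j$ are free, and may be taken to be midpoints of
their neighbors or end points of $[A,B]$. If $N(J)$ denotes the number of
support points of $\xi$ in $J$, we obtain the following necessary and sufficient
conditions:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 & \xi\text{ can be raised} & \xi\text{ can be lowered}\\ \hline
k=2m+1 & N([A,B))\ge m+1 & N((A,B])\ge m+1\\
k=2m   & N((A,B))\ge m   & N([A,B])\ge m+1
\end{array}
\end{equation}
Each of the four conditions forces $I(\xi)\ge k/2$. Conversely, the two counts
in a row add up to $2I(\xi)$, and if both conditions fail, their sum is at most
$k-1$.

\smallskip
\emph{Step 2: If $\xi\sim\zeta$ are distinct designs, then one of them can be
raised and the other can be lowered.}
Consider the nonzero signed measures $\mu\sim0$ whose negative weights lie on
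$\supp\xi$ and whose positive weights lie on $\supp\zeta$. One such measure is
$\zeta-\xi$. Choose one, $\mu$, with the fewest support points. It has at least
$k+1$ of them, because the vectors $(\Psi_0(x),\dots,\Psi_{k-1}(x))$ at any $k$
distinct points are linearly independent. Let $\nu$ be the alternating measure
on $k+1$ support points $x_0<\dots<x_k$ of $\mu$, and let $t\neq0$ be a ratio
$\mu(x_j)/\nu(x_j)$ of least absolute value. Then $|t\nu(x)|\le|\mu(x)|$ for all
$x$. So passing from $\mu$ to $\mu-t\nu\sim0$ removes a support point, adds none
and reverses no sign. By minimality, $\mu=t\nu$. If $t>0$, then $\nu$ can be
used to raise $\xi$ and to lower $\zeta$. If $t<0$, the roles are exchanged.

\smallskip
\emph{Step 3: Some design $\xi^*$ maximizes $d_k$ among the designs
$\zeta\sim\xi$.}
If $\zeta$ has more than $k$ support points, let $\nu$ be the alternating
measure on $k+1$ of them, and increase $t$ from $0$ until a weight of
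$\zeta+st\nu$ first vanishes. By \eqref{alt}, this preserves
$d_0,\dots,d_{k-1}$ and increases $d_k$. Repeating the operation, we see that it
suffices to maximize over the designs $\sum_{j=1}^kw_j\delta_{y_j}\sim\xi$,
where $w_j\ge0$ and $y_j\in[A,B]$. Since $\Psi_0=1$ and the $\Psi_i$ are
continuous, the parameters $(w,y)$ of these designs form a nonempty compact set
on which $d_k$ is continuous. The maximum is therefore attained.

\smallskip
\emph{Step 4: The design $\xi^*$ has the asserted properties.}
By \eqref{diag}, all entries of $C(\xi^*,\theta)-C(\xi,\theta)$ vanish except
possibly the $(l,l)$ entry, which is $d_k(\xi^*)-d_k(\xi)\ge0$. Hence
$M(\xi^*,\theta)\ge M(\xi,\theta)$.

If $I(\xi)<k/2$, Steps 1 and 2 show that no design $\zeta\ne\xi$ satisfies
$\zeta\sim\xi$. Then $\xi^*=\xi$, and this design has at most
$I(\xi)+1<(k+2)/2$ support points.

Now let $I(\xi)\ge k/2$. Then $\xi^*$ can be raised or lowered, by Step 1 if
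$\xi^*=\xi$ and by Step 2 otherwise. By \eqref{alt} and maximality, it cannot be
raised if $s=1$, and it cannot be lowered if $s=-1$. So in the relevant row of
\eqref{table} one condition fails for $\xi^*$ and the other holds:
\[
\begin{array}{llll}
\text{(1a)} & N([A,B))\le m   &\text{and}& N((A,B])\ge m+1;\\[2pt]
\text{(1b)} & N((A,B))\le m-1 &\text{and}& N([A,B])\ge m+1;\\[2pt]
\text{(2a)} & N((A,B])\le m   &\text{and}& N([A,B))\ge m+1;\\[2pt]
\text{(2b)} & N([A,B])\le m   &\text{and}& N((A,B))\ge m.
\end{array}
\]
Each line forces the support to be as described in the theorem, and in each case
there are at most $(k+2)/2$ support points.
\end{proof}

\begin{remark}\label{rem}
(a) The plan of increasing a single diagonal entry comes from \citet{ys2009} and
\citet{yang2010}, and that of maximizing it from \citet{dm2011}. For
$I(\xi)\ge k/2$, the maximizer is the upper or lower principal representation of
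the Markov--Krein theory. In \citet{ks1966} it is reached in several stages [see
Section 2 of \citet{huy2017} for a summary]. Nonnegative generalized polynomials
with prescribed zeros are constructed by a passage to the limit. The boundary of
the moment space is then characterized through supporting hyperplanes. Next,
representations of interior points are constructed, with a further argument for
the one in case (2b). Finally, the principal representations are identified with
the solutions of the extremal problem. None of these stages has to be carried
out above, and all four cases come from the table \eqref{table}.

(b) Interlacing configurations like those in Step 1 appear in Lemma 1 of
\citet{yang2010} and Lemma 1 of \citet{ys2012}. There the entire mass of the
given points is transferred, so the new points must solve a system of nonlinear
equations, and the existence of a solution is the hard part. Here only a small
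amount of mass is transferred. Any interlacing points will then do, and the
equations are linear.

(c) The alternating measure is, up to a factor, the classical generalized
divided difference. Step 2 is a form of the known fact that the difference of
two distinct measures with the same $k$ Chebyshev moments has at least $k$ sign
changes [see \citet{ks1966}]. It is proved here by the minimal support argument
for the elementary vectors of a subspace [see \citet{rock1969}], and Step 3 is
the usual proof of Carath\'eodory's theorem. For finite sets of points, related
parity conditions describe the faces of cyclic polytopes [\citet{gale1963},
\citet{shep1968}], and \citet{breen1972,breen1973} showed that these faces can
be read off from the minimal affine dependences, whose signs alternate.
\citet{prekopa1990} used the signs of divided differences to describe the dual
feasible bases of moment problems on a finite grid.
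\end{remark}

\section{An application to principal submatrices}\label{sec4}

\citet{ys2012} obtained smaller complete classes by increasing a principal
submatrix of $C$ in place of a single entry. As \citet{ds2013} observed, this is
possible because the maximizer does not depend on the last function of the
Chebyshev system. That classical fact is also contained in the proof above. In
this section $\{\Psi_0=1,\Psi_1,\dots,\Psi_{k-1}\}$ is any Chebyshev system, the
sign $s\in\{1,-1\}$ is fixed, and $\mathcal{G}$ is the set of functions $g$ for
which $\{\Psi_0,\dots,\Psi_{k-1},sg\}$ is a Chebyshev system.

\begin{lem}\label{indep}
Let $\xi$ be a design and $g\in\mathcal{G}$. Exactly one design maximizes
$\int g\,d\zeta$ among the designs $\zeta\sim\xi$, and it is the same for all
$g\in\mathcal{G}$.
\end{lem}

\begin{proof}
Steps 1--3 do not use \eqref{diag}, so they apply with $\Psi_k=g$, and a
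maximizer exists. If $s=1$, a maximizer cannot be raised, by \eqref{alt}. This
property does not involve $g$, and by Step 2 at most one design $\zeta\sim\xi$
has it. If $s=-1$, replace ``raised'' by ``lowered.''
\end{proof}

\begin{thm}[\citet{ys2012}]\label{block}
Let $L$ be a nonempty subset of $\{1,\dots,p\}$. Suppose that every function
$\Psi_{ij}$ in \eqref{rep} with $(i,j)\notin L\times L$ is a linear combination
of $\Psi_0,\dots,\Psi_{k-1}$, and that
\[
g_q=\sum_{i,j\in L}q_iq_j\Psi_{ij}\in\mathcal{G}
\qquad\text{for every nonzero } q\in\mathbb{R}^L .
\]
Then the conclusions of Theorem~\ref{main} hold, with cases \textup{(1a)},
\textup{(1b)} if $s=1$ and cases \textup{(2a)}, \textup{(2b)} if $s=-1$.
\end{thm}

\begin{proof}
Let $\xi^*$ be the common maximizer of Lemma~\ref{indep}. The assertions about
uniqueness and about the support follow as in Step 4, where \eqref{diag} was
needed only for the matrix inequality. For $z\in\mathbb{R}^p$ and
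$q=(z_i)_{i\in L}$ we have
\[
z^T\bigl(C(\xi^*,\theta)-C(\xi,\theta)\bigr)z
=\int_A^B g_q\,d\xi^*-\int_A^B g_q\,d\xi\ge0 ,
\]
both sides being zero if $q=0$. Hence $M(\xi^*,\theta)\ge M(\xi,\theta)$.
\end{proof}

\end{document}
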